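\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\size}{size}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
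\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\PI}{\boldsymbol{\Pi}}
\newcommand{\Localize}{\mathsf{Localize}}
\newcommand{\SoftFilter}{\mathsf{SoftFilter}}
\newcommand{\Embed}{\mathsf{Embed}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Cluster}{\mathsf{Cluster}}
\newcommand{\Compress}{\mathsf{Compress}}

\title{Clustering Mixture Models in Nearly-Linear Time\\ with Optimal Separation at Every Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of clustering $n$ samples from a mixture of $k$ distributions on $\Real^d$, assuming only that the average covariance of the components is at most $\sigma^2\I$. For every $d$ and every $n=\Omega(k)$, we show that a mean separation of
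\[
\Theta\Big(\sigma\sqrt{\min(k,d)}\,\big(1+\tfrac dn\big)^{1/4}\Big)
\]
is necessary and sufficient to cluster $99\%$ of the samples. Our algorithm allows arbitrary mixing weights and a small constant fraction of outliers. It reads the data through polylogarithmically many matrix-vector products, and its runtime is nearly linear in the sparse input size, up to an additive $k^{1+\gamma}$ for any fixed $\gamma>0$. The almost-linear time algorithm of Diakonikolas, Kane, Kongsgaard, Li and Tian needs $n=\Omega(dk)$ samples and separation $\sigma\sqrt k\log k$, and takes time $n^{1+\eps_0}\max(k,d)$.

That algorithm first estimates the means by list decoding. Ours does not, and it succeeds even when no estimator can locate the means to within their separation. We also determine the optimal error of list-decodable mean estimation at every sample size, which shows that a black-box list decoder is polynomially lossy for clustering once $n$ is polynomially smaller than $dk$.
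\end{abstract}

\tableofcontents

\section{Introduction}

We give a nearly-linear time algorithm for clustering mixtures of heavy-tailed distributions. The separation it needs is optimal in every dimension, and at every sample size above a constant times the number of components. We begin with the background to the problem.

\paragraph{Clustering bounded-covariance mixtures.} Consider a mixture of $k$ distributions on $\Real^d$ whose covariances are at most $\sigma^2\I$ and whose means are at pairwise distance at least $\Delta$. Given $n$ samples, we wish to group them by component. The classical method projects onto the top $k$ principal components \cite{VW04,AM05}, which takes about $ndk$ time. Diakonikolas, Kane, Kongsgaard, Li and Tian \cite{DKKLT22} showed that $k$-PCA can be avoided. For uniform mixtures and any fixed $\eps_0>0$, they cluster $99\%$ of the samples in time $O(n^{1+\eps_0}\max(k,d))$, provided that $\Delta=\Omega(\sigma\sqrt k\log k)$ and $n=\Omega(dk)$. Later, \cite{DKLP23} handled separation $O(\sigma\sqrt k)$, and a finer pairwise condition, in polynomial time with $\tO(dk^2)$ samples.

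\paragraph{Clustering with few samples.} Both algorithms first find candidate means by \emph{list-decodable mean estimation} \cite{CSV17}, and then assign samples to candidates. The first step is the source of the hypothesis $n=\Omega(dk)$, which excludes any dataset whose dimension is comparable to its size. For isotropic Gaussians no such hypothesis is needed: a semidefinite program succeeds when $\Delta=\Omega(\sigma\sqrt k(1+d/n)^{1/4})$ \cite{GV19}. That result uses strong concentration, and its algorithm is far from linear time. This leads to the question we study.

\begin{question}\label{q:main}
As a function of $n$, $d$ and $k$, what separation is needed for clustering under a second moment assumption alone? Can this separation be handled in nearly-linear time?
\end{question}

\subsection{Our results}

We answer Question~\ref{q:main} for the following class, which contains the bounded-covariance mixtures above.

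\begin{definition}\label{def:model}
A \emph{$(k,\sigma,\Delta)$-mixture} is a distribution $\mathcal M=\sum_{a}w_a\dist_a$ on $\Real^d$ with at most $k$ components and arbitrary weights, whose means $\mu_a$ and covariances $\Sig_a$ satisfy
\[
\norm{\mu_a-\mu_b}\ge\Delta\ \text{ for } a\ne b,\qquad \sum_a w_a\Sig_a\preceq\sigma^2\I.
\]
An \emph{$\eps$-contaminated} mixture is $(1-\eps')\mathcal M+\eps'\dist_{\rm adv}$, where $\eps'\le\eps$ and $\dist_{\rm adv}$ is arbitrary.
\end{definition}

We call $\sum_aw_a\Sig_a$ the \emph{pooled} covariance. The critical separation for error rate $\eps$ turns out to be
\begin{equation}\label{eq:star}
\Delta^\star:=\sigma\sqrt{\frac{\min(k,d)}{\eps}}\,\Big(1+\frac{d}{\eps n}\Big)^{1/4}.
\end{equation}
For a data matrix $\X\in\Real^{n\times d}$, let $\size(\X)$ be its number of nonzero entries plus $n+d$.

\begin{theorem}[informal, see Theorems~\ref{thm:main} and~\ref{thm:lower}]\label{thm:infcluster}
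Fix $\gamma>0$. Given $n=\Omega(k/\eps)$ samples from an $\eps$-contaminated $(k,\sigma,\Delta)$-mixture with $\Delta=\Omega(\Delta^\star)$, one can cluster all but $O(\eps n)$ of them correctly, with high probability, in time
\[
\tO\big(\size(\X)+k^{1+\gamma}\big)\cdot\poly(1/\eps).
\]
If $k\ge3$ and $\Delta$ is a small constant times $\Delta^\star$, then every algorithm makes $\Omega(\eps n)$ errors in expectation on some $(k,\sigma,\Delta)$-mixture.
\end{theorem}

Table~\ref{tab} compares this with earlier work for constant $\eps$. There are three main differences from \cite{DKKLT22}.

First, the sample size drops. At any separation $\Delta=\Omega(\sigma\sqrt k)$, it suffices to have $n=O(k+dk^2\sigma^4/\Delta^4)$ samples. This is $O(k+d)$ at the smallest separation, in place of $dk$, and is sublinear in $d$ at larger ones. When $n\ll d$, a mean can only be estimated to within $\sigma\sqrt{kd/n}\gg\Delta^\star$, even if all labels are revealed.

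Second, the runtime is nearly linear, also for sparse data, and has no $nk$ term. It was suggested in \cite{DKKLT22} that $nk$ might be a barrier when $k\gg d$. Our additive term is at most $nd$ unless $d$ and $n/k$ are both below $k^\gamma$. Under the separation of \cite{DKKLT22}, the runtime is $\tO(nd)$ in all cases (Remark~\ref{rem:corner}).

Third, the separation has no logarithmic loss, and neither it nor the outlier fraction depends on the smallest weight. The outlier fraction in \cite{DKKLT22} is at most $1/(4k)$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
 & Components & Separation$/\sigma$ & Samples & Time\\
\midrule
\cite{GV19} & sub-Gaussian & $\sqrt k\,(1+d/n)^{1/4}$ & any & semidefinite program\\
\cite{DKKLT22} & bounded covariance & $\sqrt k\log k$ & $dk$ & $n^{1+\eps_0}\max(k,d)$\\
\cite{DKLP23} & bounded covariance & $\sqrt k$ & $\tO(dk^2)$ & polynomial\\
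Theorem~\ref{thm:infcluster} & bounded pooled cov. & $\sqrt{\min(k,d)}\,(1+d/n)^{1/4}$ & $k$ & $\tO(\size(\X)+k^{1+\gamma})$\\
\bottomrule
\end{tabular}
\caption{Clustering a uniform mixture to constant accuracy, with constants omitted.}\label{tab}
\end{table}

Our second result explains why Theorem~\ref{thm:infcluster} cannot go through list decoding. In that problem, $\alpha n$ of the $n$ points are i.i.d.\ with covariance at most $\sigma^2\I$, and an adversary who sees them chooses the rest. The goal is a list of $O(1/\alpha)$ vectors, one of which is near the mean. The algorithm of \cite{DKKLT22} has error $O(\sigma\alpha^{-1/2}\log\frac1\alpha)$ and assumes $n=\Omega(d/\alpha)$. We find the optimal error with no assumption on $n$.

\begin{theorem}[informal, see Theorems~\ref{thm:list} and~\ref{thm:listlower}]\label{thm:inflist}
For $d=\Omega(1/\alpha)$, the optimal error of list-decodable mean estimation is
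\[
\Theta\Big(\sigma\min\Big\{\sqrt d,\ \sqrt{\tfrac1\alpha+\tfrac{d}{\alpha^2n}}\Big\}\Big),
\]
and it is attained in time $\tO(\size(\X)+\alpha^{-1-\gamma})$.
\end{theorem}

For example, when $\alpha=1/k$ and $n=d\ge k^2$, every list decoder has worst-case error $\Omega(\sigma k)$, while separation $O(\sigma\sqrt k)$ is enough for clustering.

\begin{remark}[Scope]\label{rem:scope}
The lower bound in Theorem~\ref{thm:infcluster} is for the class of Definition~\ref{def:model}. For the smaller class in which every $\Sig_a\preceq\sigma^2\I$, separation $\Omega(\sigma\sqrt k)$ is still necessary in high dimension \cite{DKKLT22}. The factor $(d/n)^{1/4}$ is then known to be necessary for low-degree polynomials, up to logarithms, when $k^2\le n\le d$ \cite[Theorem 1]{EGV24}. Our algorithm is given $\sigma$, and it bounds the total number of errors, so it may lose a few components entirely. Our outliers are independent samples, as in the clustering results of \cite{DKKLT22}. We also allow adaptively chosen outliers when $d\le\eps n$, but leave that case open for larger $d$.
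\end{remark}

\subsection{Technical overview}

In this overview $\sigma=1$ and $\eps$ is a constant.

\subsubsection{Prior approaches and their limitations}

The $\mathsf{SIFT}$ algorithm of \cite{DKKLT21} downweights points of high leverage in the top eigenspace until only $O(k)$ large eigenvalues remain. It loses only constants in the error, but computes that eigenspace explicitly. The multifilter of \cite{DKKLT22} uses one-dimensional projections instead, and its overlapping splits trade a logarithmic loss in the error against a factor $n^{\eps_0}$ in the time. Both are list decoders, so Theorem~\ref{thm:inflist} limits their guarantees at small $n$.

\subsubsection{Our techniques}

\paragraph{Localization.} We first cut space into cells by randomly shifted slabs, and center the data within each cell. The directions of the slabs and the Schatten-norm analysis come from \cite{DKKLT22}. Afterwards the top eigenvalue is within a polylogarithmic factor of the noise level. We use this step only for conditioning, so its losses affect the time and not the separation.

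\paragraph{Filtering with a determinant potential.} On a well-conditioned matrix, a polynomial of polylogarithmic degree approximates the soft threshold $t^p/(1+t^p)$. We use it in place of the eigenspace in $\mathsf{SIFT}$. If $\G$ is the scaled Gram matrix, we show that deleting any set of points decreases $\log\det(\I+\G^p)$ by at least their total score. Hence polylogarithmically many rounds suffice, with no eigenvalue gap. The result is an implicit embedding in which most points are within $O(\sqrt k)$ of their centers. We round it using random pivots and a grid.

\paragraph{Clustering below the estimation threshold.} For $n\ll d$, our starting point is to project the data onto the span of a held-out part of the sample. This does not increase the covariance, and it reduces the dimension to $O(n)$. For two means at distance $\Delta$, the span contains an estimate of their difference whose error has squared norm about $kd/n$ and is nearly orthogonal to that difference. The projected means are therefore at squared distance about
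\[
\frac{\Delta^4}{\Delta^2+kd/n}
\]
or more, which exceeds $k$ at the separation \eqref{eq:star}. Outliers in the held-out part only enlarge the span. The projection is too slow to apply, so we use a ridge version, which is again a low-degree polynomial after localization.

\subsection{Related work}

\paragraph{Mixture models.} For Gaussians in high dimension, the exponent $1/4$ and the fact that clustering is easier than estimating the means appear in \cite{GV19,Nda22,EGV24}. Our lower bound puts many copies of the two-component instance of \cite{Nda22} in orthogonal subspaces. Clustering under a spectral bound on the noise was studied in \cite{KK10,AS12}, and robust clustering in \cite{SSH19,JFK24}. Projecting with held-out data goes back at least to \cite{McS01}. The guarantee of \cite{DKLP23} is incomparable with ours: it needs more samples and time, but recovers every component and adapts to their unknown scales.

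\paragraph{Robust statistics and fast spectral methods.} List-decodable mean estimation was developed in \cite{CSV17,DKS18} and accelerated in \cite{CMY20,DKK20,DKKLT21,DKKLT22}. Applying spectral projections implicitly is a known way to avoid PCA \cite{PSZ15,FMMS16,Mac23}. We also use randomly shifted slabs \cite{DIIM04}, grid-based neighbor search \cite{IM98} and random pivots \cite{ACN08}.

\subsection{Organization}

Section~\ref{sec:prelims} collects notation and tools. Section~\ref{sec:embed} constructs the embedding, and Section~\ref{sec:det} uses it to cluster under a deterministic assumption. Section~\ref{sec:mix} proves Theorem~\ref{thm:infcluster}, and Section~\ref{sec:list} proves Theorem~\ref{thm:inflist}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

\paragraph{General notation.} In all proofs we rescale so that $\sigma=1$, fix $\gamma\in(0,1]$, and assume $n$ exceeds a large constant. The notation $\tO$ hides powers of $\log(nd)$. We write $\norm\cdot$ for the Euclidean and operator norms, $\norm\cdot_F$ for the Frobenius norm and $\norm\cdot_q$ for the Schatten norm. The rows of $\X$ are $x_1,\dots,x_n$. For $T\subseteq[n]$, the rows in $T$ form $\X_T$ and have mean $\bar x_T$, and similarly for other matrices. We often use
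\begin{equation}\label{eq:mean}
\norm{\bar x_T}\le\norm{\X_T}/\sqrt{|T|}.
\end{equation}

\paragraph{Cost.} We count real arithmetic operations, including rounding and drawing uniform or Gaussian numbers. A \emph{product} with $\X$ computes $\X v$ or $\X^\top u$, which takes time $O(\size(\X))$ if $\X$ is explicit. A procedure has \emph{cost} $T$ if it uses $T$ products with its input matrix and $\tO(T(n+d))$ other time.

\paragraph{Partitions.} Two partitions of $[n]$ \emph{agree} on a set if they induce the same partition of it. Their \emph{distance} is $n$ minus the largest size of such a set. This is a metric, and it equals the number of misclassified points under the best matching of classes. The \emph{true partition} of a sample groups it by component, with the outliers as one more class.

\begin{definition}
A set $S\subseteq[n]$ is \emph{$(k,\nu)$-clustered} if there are labels $a:S\to[k]$ and centers $\mu_1,\dots,\mu_k$ such that the vectors $z_i:=x_i-\mu_{a(i)}$ satisfy $\norm{\Z_S}^2\le\nu$. It is \emph{$\Delta$-separated} if the centers of distinct labels occurring in $S$ are at distance at least $\Delta$.
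\end{definition}

Both properties pass to subsets of $S$.

\subsection{Technical tools}

We use three standard facts.

\begin{fact}[Chernoff]\label{f:chernoff}
If $Y$ is a sum of independent indicators and $t\ge0$, then each of the events $Y\ge2\E Y+t$ and $Y\le\frac12\E Y-t$ has probability at most $e^{-t}$.
\end{fact}

\begin{fact}[Johnson--Lindenstrauss]\label{f:jl}
For a fixed matrix $\Y$ and independent $g_1,\dots,g_J\sim\Nor(0,\I)$, we have $\frac1J\sum_j\norm{\Y g_j}^2\in[0.9,1.1]\norm\Y_F^2$ with probability $1-2e^{-\Omega(J)}$.
\end{fact}

\begin{fact}[Polynomial approximation]\label{f:poly}
Let $\kappa\ge1$ and $b,\zeta\in(0,\frac12]$. Suppose $\varphi$ is real on $[0,\kappa]$, and is analytic and bounded by $2$ within complex distance $b$ of this interval. Then its Chebyshev interpolant of degree $O(\frac\kappa b\log\frac\kappa{b\zeta})$ is within $\zeta$ of $\varphi$ on $[0,\kappa]$.
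\end{fact}

Fact~\ref{f:poly} is \cite[Theorem 8.2]{Tre13} with ellipse parameter $1+b/\kappa$. The next lemma trims a heavy-tailed sample. It is a dimension-free form of \cite[Proposition B.1]{CSV17}, proved by a variant of the barrier method \cite{BSS12}; see \cite{DKP20,ORT26} for related bounds.

\begin{lemma}\label{lem:trim}
Let $D,\eps>0$, and let $z_1,\dots,z_n$ be independent with $\E z_iz_i^\top\preceq\I$ and $\E\norm{z_i}^2\le D$. With probability at least $1-e^{-\eps n}$, there is a set $S$ of at least $(1-8\eps)n$ indices with
\[
\norm{\Z_S}^2\le\nu:=D/\eps+8n,\qquad\norm{\Z_S}_F^2\le8\eps n\nu.
\]
\end{lemma}
\begin{proof}
For $\A\succeq0$, let $\Phi(\A)$ be the minimum of $\eps u-\log\det(\I-\A/u)$ over $u\ge D/\eps$ with $u>\norm\A$. At a minimizer $u$ the derivative is nonnegative. This says that the positive semidefinite matrix $(u\I-\A)^{-1}-u^{-1}\I$ has trace at most $\eps$. Hence, for fixed $\A$,
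\[
\E\, z_i^\top(u\I-\A)^{-1}z_i\le\eps+D/u\le2\eps.
\]
Start from $\A=0$, where $\Phi=D$, and process the vectors in order. At step $i$, take the current minimizer $u$ and set $\xi_i:=\min\{1,2z_i^\top(u\I-\A)^{-1}z_i\}$. If $\xi_i<1$, add $i$ to $S$ and add $z_iz_i^\top$ to $\A$. The same $u$ remains feasible, so by the matrix determinant lemma $\Phi$ increases by at most $-\log(1-\xi_i/2)\le\xi_i$.

Given the past, $\E e^{\xi_i}\le1+4(e-1)\eps\le e^{7\eps}$. So $\sum_i\xi_i\le8\eps n$ with probability at least $1-e^{-\eps n}$. In that case at most $8\eps n$ indices are rejected, and the final $\A=\Z_S^\top\Z_S$ and its minimizer satisfy
\[
\eps u+\Tr(\A)/u\le\Phi(\A)\le D+8\eps n.
\]
This gives $\norm\A<u\le\nu$. Since $\eps u\ge D$, it also gives $\Tr\A\le8\eps nu$.
\end{proof}

We also need approximate neighborhoods that can be listed without scanning all points.

\begin{lemma}\label{lem:nbr}
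There is a constant $K=K(\gamma)\ge1$ with the following property. Given $\rho>0$ and at most $n^2$ points $y_i$, we can use $O(\log n)$ products to place the points in buckets and define a symmetric relation $\sim$ such that, with probability at least $1-n^{-2}$, for all $i,j$,
\[
\norm{y_i-y_j}\le\rho\ \implies\ i\sim j\ \implies\ \norm{y_i-y_j}\le K\rho.
\]
The neighbors of any point form a union of buckets, whose names can be listed in time $\tO(n^{\gamma/2})$.
\end{lemma}
\begin{proof}
Let $t:=\lceil\frac\gamma8\log_2n\rceil$ and $K_0:=4n^{6/t}\le4\cdot2^{48/\gamma}$. Let $\boldsymbol\Gamma$ be a standard Gaussian matrix with $t$ rows, and fix a unit vector $v$. Since $\E e^{|g|}\le4$ for $g\sim\Nor(0,1)$, we have $\norm{\boldsymbol\Gamma v}_1>K_0t$ with probability at most $(4e^{-K_0})^t$. By the volume of the $\ell_1$ ball, $\norm{\boldsymbol\Gamma v}_1<t/K_0$ with probability at most $(2\pi)^{-t/2}(2t/K_0)^t/t!$. Both bounds are at most $(4/K_0)^t=n^{-6}$. So with probability $1-n^{-2}$, every $\norm{\boldsymbol\Gamma(y_i-y_j)}_1$ is within a factor $K_0$ of $t\norm{y_i-y_j}$.

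The bucket of $i$ is $\beta_i:=\lfloor\boldsymbol\Gamma y_i/(K_0\rho)\rfloor\in\mathbb Z^t$, and $i\sim j$ means $\norm{\beta_i-\beta_j}_1\le2t$. Rounding changes $\ell_1$ distances by at most $t$, so the implications hold for any $K\ge3K_0^2$. An $\ell_1$ ball of radius $2t$ has at most $2^t\binom{3t}t\le16^t\le16n^{\gamma/2}$ integer points.
\end{proof}

If the points are already divided into cells, we restrict $\sim$ to pairs in the same cell by adding the cell to the name of each bucket. By treating $n\le k^2$ and $n>k^2$ separately, we have
\begin{equation}\label{eq:pivots}
kn^{\gamma/2}\le n+k^{1+\gamma}.
\end{equation}

\section{Fast spectral embedding}\label{sec:embed}

In this section we build our substitute for $k$-PCA. Section~\ref{ssec:loc} makes the data well-conditioned, Section~\ref{ssec:filter} filters it, and Section~\ref{ssec:embed} combines the two steps.

\subsection{Conditioning the data with random cuts}\label{ssec:loc}

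A \emph{cut} of width $\omega$ along $v\ne0$ draws $b\in[0,\omega)$ uniformly, and divides $\Real^d$ into the slabs on which $\lfloor(\ip vx/\norm v+b)/\omega\rfloor$ is constant. Several cuts divide $\Real^d$ into \emph{cells}. The \emph{residual matrix} $\R$ has rows $x_i-\bar x_Q$, where $Q$ is the set of data points in the cell of $x_i$. A product with $\R$ has cost $O(1)$. The matrix
\begin{equation}\label{eq:scatter}
\M:=\R^\top\R=\sum_Q\frac1{2|Q|}\sum_{i,i'\in Q}(x_i-x_{i'})(x_i-x_{i'})^\top
\end{equation}
can only decrease in the Loewner order when cells are refined.

\begin{algorithm}[ht]
\caption{$\Localize(\X,\omega)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} at most $n$ points in $\Real^d$, a width $\omega>0$
\STATE $p\gets\lceil\log_2(2d)\rceil$, $q\gets2p+1$, $J\gets\Theta(\log(nd))$
\FOR{$\ell=0,1,\dots,q^2$}
\STATE $\Y\gets\I$ if $\ell=0$, and otherwise $\Y\gets\M^p$ for the current cells (implicitly)
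\STATE Draw $g_1,\dots,g_J\sim\Nor(0,\I)$, and make a cut of width $\omega$ along each nonzero $\Y g_j$
\ENDFOR
\RETURN the cuts
\end{algorithmic}
\end{algorithm}

From now on, $N:=(q^2+1)J=O(\log^3(nd))$ denotes the bound on the number of cuts.

\begin{lemma}\label{lem:loc}
$\Localize$ has cost $\tO(1)$, and satisfies the following.
\begin{enumerate}
\item With probability at least $1-n^{-2}$, the final residual matrix has $\norm\R^2\le4n\omega^2$.
\item Let $(x,\mu)$ be a random pair, independent of the algorithm's coins, with $\E(x-\mu)(x-\mu)^\top\preceq s^2\I$. Then $x$ and $\mu$ lie in different cells with probability at most $Ns/\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each cut takes $O(p)$ products. A cut along a unit vector $v$ separates $x$ from $\mu$ with probability at most $\E|\ip v{x-\mu}|/\omega\le s/\omega$. This proves the second claim.

For the first, Fact~\ref{f:jl} lets us assume that in every round $\frac1J\sum_j\norm{\Y g_j}^2\le1.1\Tr\Y^2$, and that $\frac1J\sum_j\ip{\Y g_j}{x_i-x_{i'}}^2\ge0.9\norm{\Y(x_i-x_{i'})}^2$ for all $i,i'$. Two points that share a cell after the round have $|\ip{\Y g_j}{x_i-x_{i'}}|\le\omega\norm{\Y g_j}$ for all $j$, and so $\norm{\Y(x_i-x_{i'})}^2\le2\omega^2\Tr\Y^2$. By \eqref{eq:scatter}, the new matrix $\M'$ satisfies
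\[
\Tr(\Y^2\M')\le n\omega^2\Tr\Y^2.
\]
After round $0$, this shows that $\lambda:=\norm\M_q/(2n\omega^2)$ is at most $d\le2^q$. In a later round, every unit vector $v$ has $v^\top\M^{q-1}v\ge(v^\top\M v)^{q-1}\ge(v^\top\M'v)^{q-1}$ by Jensen's inequality. Applying this to the eigenvectors of $\M'$, and then using H\"older's inequality, gives
\[
\norm{\M'}_q^q\le\Tr(\M^{q-1}\M')\le n\omega^2\Tr\M^{q-1}\le n\omega^2d^{1/q}\norm\M_q^{q-1}\le2n\omega^2\norm\M_q^{q-1}.
\]
Thus each round replaces $\lambda$ by at most $\lambda^{1-1/q}$. After $q^2$ rounds, $\lambda\le2^{qe^{-q}}\le2$.
\end{proof}

\subsection{Filtering with a soft threshold}\label{ssec:filter}

Suppose $\norm\R^2\le\kappa\theta$, where $\kappa\ge1$. We will delete rows until only $O(r)$ squared singular values exceed the threshold $\theta$. Let $p$ be the least positive even integer with $2^{p-1}\ge n$, and define
\[
h(t):=\frac{t^p}{1+t^p},\qquad\varphi(t):=\frac{t^{p/2}}{\sqrt{1+t^p}}.
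\]
In the strip $|\mathrm{Im}\,t|\le\frac1{4p}$, we have $|t^p|\le\frac14$ if $|t|\le\frac12$, and $\mathrm{Re}\,t^p>0$ otherwise. So $\varphi$ is analytic and bounded by $1$ there. Applying Fact~\ref{f:poly} and subtracting a constant, we obtain a polynomial $f$ of degree $O(\kappa\log^2(n\kappa))$ with
\begin{equation}\label{eq:f}
f(0)=0,\qquad|f-\sqrt h|\le\zeta:=\frac1{10n\kappa}\ \text{ on }[0,\kappa].
\end{equation}

\begin{algorithm}[ht]
\caption{$\SoftFilter(\R,\theta,r,\kappa)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\R\in\Real^{n\times d}$ with $\norm\R^2\le\kappa\theta$, and $r\ge8$
\STATE $U\gets[n]$, $J\gets\Theta(\log(n\kappa))$
\LOOP
\STATE $\G\gets\R_U\R_U^\top/\theta$ (implicitly), and draw $g_1,\dots,g_J\sim\Nor(0,\I)$
\STATE $s_i\gets\frac1J\sum_j[f(\G)g_j]_i^2$ for $i\in U$, and $s\gets\sum_{i\in U}s_i$
\STATE \textbf{if} $s\le r$ \textbf{then return} $U$ and $\PP:=f(\R_U^\top\R_U/\theta)$ (implicitly)
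\STATE Choose $\lambda>0$ with $\sum_{i:s_i\ge\lambda}s_i\ge s/2$ and $\sum_{i:s_i\le\lambda}s_i\ge s/2$ (a weighted median)
\STATE Delete each $i$ from $U$ independently with probability $\min\{1,s_i/\lambda\}$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:filter}
$\SoftFilter$ can be run at cost $\kappa\cdot\poly\log(n\kappa)$, and the same bound holds for a product with $\PP$. With probability at least $1-n^{-2}$,
\[
\norm\PP_F^2\le5r,\qquad\norm{\R_U(\I-\PP)}^2\le2\theta.
\]
Moreover, let $S$ be a fixed set with $\R_S=\LL+\Z$, where $\LL$ has rank at most $k$, $k\ge1$, and $\norm\Z^2\le\nu$. Then
\[
\E|S\setminus U|\le30\Big(\frac kr+\frac\nu\theta\Big)\,\E\big[n-|U|\big]+\frac1n.
\]
\end{lemma}
\begin{proof}
In a given round, let $\tau_i:=[h(\G)]_{ii}$ and $\tau:=\Tr h(\G)$. By \eqref{eq:f}, the squared norm of row $i$ of $f(\G)$ is within $3\zeta$ of $\tau_i$. By Fact~\ref{f:jl}, with probability $1-(n\kappa)^{-10}$ the round is \emph{accurate}, meaning that
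\[
\tfrac12\tau_i-\tfrac1n\le s_i\le2\tau_i+\tfrac1n\quad\text{for all } i\in U.
\]
An accurate round that does not return has $s>r\ge8$, and hence $3\le\tau\le3s$.

\emph{Number of rounds.} Let $\W:=\I+\G^p$ and $\Phi:=\log\det\W$. Suppose a round deletes $T$ and keeps $V$, so that the new Gram matrix is the principal submatrix $\G_{VV}$. Write $\lambda_j(\cdot)$ for the $j$th largest eigenvalue. A unit vector $v$ in the span of the top $j$ eigenvectors of $\G_{VV}$, extended by zeros, satisfies $v^\top\G^pv\ge(v^\top\G v)^p\ge\lambda_j(\G_{VV})^p$. By the min-max principle, $\lambda_j((\G^p)_{VV})\ge\lambda_j(\G_{VV})^p$. Therefore
\[
\det\big(\I+(\G_{VV})^p\big)\le\det\W_{VV}=\det\W\cdot\det(\W^{-1})_{TT}\le\det\W\cdot\prod_{i\in T}(1-\tau_i).
\]
The equality is Jacobi's identity for complementary minors. The last step is Hadamard's inequality, with $\W^{-1}=\I-h(\G)$. So $\Phi$ decreases by at least $\sum_{i\in T}\tau_i$. Every $i$ with $s_i\ge\lambda$ is deleted, so in an accurate round this sum is at least $\frac12(\frac s2-1)\ge\frac s8\ge\frac\tau{24}$.

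For $x\ge0$ we have $\frac x{1+x}\le\log(1+x)\le\frac x{1+x}(1+\log(1+x))$. Hence $\tau\le\Phi\le\Lambda\tau$, where $\Lambda:=1+\log(1+\kappa^p)$. So $\Phi$ starts at most $\Lambda n$, shrinks by a factor $1-\frac1{24\Lambda}$ in each accurate deleting round, and is at least $3$ before such a round. If all rounds are accurate, there are $O(\Lambda\log(\Lambda n))$ of them. We force the algorithm to return after this many rounds. The cost bound follows, and all rounds are accurate with probability at least $1-n^{-2}$.

\emph{Guarantees on $\PP$.} At an accurate return, $\tau\le2r+2$. The matrix $\M:=\R_U^\top\R_U/\theta$ has the same nonzero eigenvalues as $\G$, and there are at most $n$ of them. By \eqref{eq:f}, $\norm\PP_F^2\le2\tau+2n\zeta^2\le5r$. Since $1-\sqrt h\le1-h$, for $t\in[0,\kappa]$ we have $\sqrt t\,|1-f(t)|\le\frac{\sqrt t}{1+t^p}+\zeta\sqrt\kappa\le1.1$. This gives $\norm{\R_U(\I-\PP)}^2\le2\theta$.

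\emph{Safety.} Consider an accurate deleting round, and replace $S$ by $S\cap U$. Let $g(t):=h(t)/t$, with $g(0)=0$, so that $h(\G)=\R_U\,g(\M)\R_U^\top/\theta$. We have $g(t)\le2h(t)$ for $t\ge\frac12$ and $g(t)\le1/n$ for $t\le\frac12$. So $\Tr g(\M)\le2\tau+1\le7s$. Let $\mathbf E$ be the orthogonal projector in $\Real^S$ onto the complement of the column space of $\LL$. Since $0\preceq h(\G)\preceq\I$ and $\mathbf E\R_S=\mathbf E\Z$,
\[
\sum_{i\in S}\tau_i\le k+\Tr\big(\mathbf E\,h(\G)_{SS}\big)=k+\frac1\theta\Tr\big(g(\M)\,\Z^\top\mathbf E\Z\big)\le k+\frac{7\nu s}\theta.
\]
As $s>r$, this gives $\sum_{i\in S}s_i\le15(\frac kr+\frac\nu\theta)s$. The expected number of deletions from $S$ is at most this sum divided by $\lambda$. The expected number of all deletions is at least $s/(2\lambda)$, counting only the points with $s_i\le\lambda$. Summing over the rounds proves the claim, since inaccurate rounds contribute at most $n\cdot n^{-2}$.
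\end{proof}

\subsection{Full embedding algorithm}\label{ssec:embed}

The algorithm $\Embed(\X,\omega,\theta,r)$ runs $\Localize(\X,\omega)$, and then runs $\SoftFilter$ on the residual matrix with $\kappa:=\max\{1,4n\omega^2/\theta\}$.

\begin{proposition}\label{prop:embed}
$\Embed$ returns cells, a set $U$ and a matrix $\PP$. Both the algorithm and a product with $\X\PP$ have cost $\kappa\cdot\poly\log(nd\kappa)$. With probability at least $1-2n^{-2}$, we have $\norm\PP_F^2\le5r$, and any $T,T'\subseteq U$ in the same cell with $|T|,|T'|\ge m>0$ satisfy
\begin{equation}\label{eq:off}
\norm{(\I-\PP)(\bar x_T-\bar x_{T'})}\le3\sqrt{\theta/m}.
\end{equation}
If $S$ is $(k,\nu)$-clustered, and $S'$ is the set of its points that lie in the same cell as their centers, then
\begin{equation}\label{eq:loss}
\E|S\setminus S'|\le\frac{N\sqrt{\nu|S|}}\omega,\qquad\E|S'\setminus U|\le30\Big(\frac kr+\frac\nu\theta\Big)\E\big[n-|U|\big]+\frac2n.
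\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:loc}, the input condition of $\SoftFilter$ holds with probability $1-n^{-2}$. For $T,T'$ in one cell, $\bar x_T-\bar x_{T'}$ is a difference of two averages of rows of $\R_U$. So \eqref{eq:off} follows from \eqref{eq:mean}, applied to $\R_U(\I-\PP)$. The first bound in \eqref{eq:loss} is Lemma~\ref{lem:loc} for the pair $(x_i,\mu_{a(i)})$, with $i$ uniform in $S$. For $i\in S'$, row $i$ of $\R$ is $z_i$ plus a vector that depends only on $a(i)$. So $\R_{S'}-\Z_{S'}$ has rank at most $k$, and Lemma~\ref{lem:filter} gives the second bound.
\end{proof}

\section{Clustering under a spectral bound}\label{sec:det}

We now cluster any dataset that has a large, well-separated, $(k,n)$-clustered subset. No distributional assumption is made in this section.

\subsection{Rounding an embedding}

\begin{lemma}\label{lem:round}
Let points $y_i$, $i\in U\subseteq[n]$, be divided into cells. Suppose that unknown disjoint \emph{cores} $C_1,\dots,C_k\subseteq U$ cover all but $b$ elements of $[n]$. Suppose that each core lies in one cell and has diameter at most $\rho$, and that distinct cores in the same cell are more than $2K\rho$ apart.

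There is an algorithm $\Round$ which, given $k$, $\rho$ and $\eps$, outputs a partition of $[n]$ that agrees with the cores outside a set of expected size at most $2b+\eps n+1$. It uses $O(\log n)$ products and $\tO(d+(n+k^{1+\gamma})/\eps)$ other time.
\end{lemma}
\begin{proof}
Build the relation $\sim$ of Lemma~\ref{lem:nbr} within cells. Draw $\lceil k/\eps\rceil$ independent uniform pivots from $[n]$, and ignore those outside $U$. Each pivot in turn takes all its untaken neighbors as a new class. Leftover points become singletons. Buckets are taken whole, so the time bound follows from \eqref{eq:pivots}.

Assume the relation is correct; its failure adds at most $1$ to the expectation. Let $V_a\supseteq C_a$ be the set of points with a neighbor in $C_a$. The sets $V_a$ are disjoint. If the first pivot in $V_a$ lies in $C_a$, its class contains $C_a$ and meets no other core. For nonempty $C_a$, this event fails with probability at most $|V_a\setminus C_a|/|C_a|+\exp(-k|C_a|/(\eps n))$. The expected total size of the cores that fail is therefore at most $\sum_a(|V_a\setminus C_a|+\eps n/k)\le b+\eps n$.
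\end{proof}

The following selection step will amplify the success probability.

\begin{lemma}\label{lem:select}
Given $J$ partitions, more than half of which are within distance $b$ of an unknown partition, we can find one within distance $5b$ of it in time $\tO(J^2n)$.
\end{lemma}
\begin{proof}
For each class of $\pi$, fix a class of $\pi'$ that has the largest intersection with it. Let $e(\pi,\pi')$ count the points outside these intersections. This is at most the distance between $\pi$ and $\pi'$. Conversely, the partitions agree on the points counted by neither $e(\pi,\pi')$ nor $e(\pi',\pi)$. So $e(\pi,\pi')+e(\pi',\pi)$ lies between the distance and twice the distance. Using this estimate, return the partition with the smallest radius that captures more than half of the list. That radius is at most $4b$, and it captures a partition within $b$ of the unknown one.
\end{proof}

\subsection{Full algorithm for clustered data}

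\begin{algorithm}[ht]
\caption{$\Cluster(\X,k,\eps)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\X\in\Real^{n\times d}$ given by products, $k\ge1$, $\eps\in[1/n,1]$
\STATE $(\text{cells},U,\PP)\gets\Embed(\X,\ \omega=N/\eps,\ \theta=120n,\ r=120k)$
\RETURN the output of $\Round$ on the points $\PP x_i$, $i\in U$, with $\rho=50\sqrt{k/\eps}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:det}
Suppose some set $S$ of at least $(1-\eps)n$ points is $(k,n)$-clustered and $C_1\sqrt{k/\eps}$-separated, where $C_1:=100K+136$. Then the output of $\Cluster$ agrees with the labels of $S$ outside a set of expected size $O(\eps n)$. The algorithm has cost $\poly(\log(nd)/\eps)$, plus time $\tO((n+k^{1+\gamma})/\eps)$.
\end{theorem}
\begin{proof}
We have $\kappa=O(N^2/\eps^2)$, which gives the cost. By \eqref{eq:loss}, $\E[n-|S'|]\le2\eps n$ and
\[
\E|S'\setminus U|\le\tfrac12\E|S'\setminus U|+\tfrac12\E\big[n-|S'|\big]+\tfrac2n.
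\]
So $S'\cap U$ misses $O(\eps n)$ points in expectation. Assume the high-probability event of Proposition~\ref{prop:embed}, and write $\ell:=\sqrt{k/\eps}$. Then $\sum_{i\in S}\norm{\PP z_i}^2\le n\norm\PP_F^2\le600kn$, so at most $\eps n$ points of $S$ have $\norm{\PP z_i}>25\ell$.

Let the core $C_a$ consist of the points of $S'\cap U$ with label $a$ and $\norm{\PP z_i}\le25\ell$. Discard every core with fewer than $\eps n/k$ points. The remaining cores miss $O(\eps n)$ points in expectation. Each lies in one cell and has diameter at most $\rho=50\ell$ after applying $\PP$.

Take $i\in C_a$ and $j\in C_b$, for distinct cores in the same cell. By \eqref{eq:mean}, $\bar x_{C_a}$ is within $\ell$ of $\mu_a$. Also $\PP x_i$ is within $50\ell$ of $\PP\bar x_{C_a}$. The same bounds hold for $b$ and $j$, and \eqref{eq:off} gives $\norm{(\I-\PP)(\bar x_{C_a}-\bar x_{C_b})}\le33\ell$. Hence
\[
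\norm{\PP(x_i-x_j)}\ge(C_1-2-33-100)\ell>2K\rho,
\]
and Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{Clustering mixture models}\label{sec:mix}

When $d\le\eps n$, Lemma~\ref{lem:trim} supplies the hypothesis of Theorem~\ref{thm:det}. In Section~\ref{ssec:compress} we reduce the case $d>\eps n$ to that theorem. Section~\ref{ssec:full} gives the full algorithm, and Section~\ref{ssec:lower} gives the lower bound.

For an inlier $x_i$ from component $a(i)$, let $z_i:=x_i-\mu_{a(i)}$. For an outlier, let $z_i:=0$. These vectors are independent, with $\E z_iz_i^\top\preceq\I$ and $\E\norm{z_i}^2\le d$. For the upper bound we may assume $\eps$ is below a small constant, since otherwise $O(\eps n)$ errors is a trivial guarantee.

\subsection{Reducing the dimension}\label{ssec:compress}

In this subsection $k\le\eps n<d$, and the mixture has separation $\Delta\ge C\Delta^\star$ for a constant $C\ge6$. Hidden constants do not depend on $C$. With $\nu:=9d/\eps$ and $\ell:=\sqrt{k/\eps}$, we have
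\begin{equation}\label{eq:sep}
\Delta\ge C\ell,\qquad\Delta^4\ge C^4\ell^4\cdot\frac\nu{9n}.
\end{equation}
Fix a split $[n]=A\cup B$ with $|A|,|B|\ge n/4$. For $L\subseteq[k]$, let $w(L)$ be the probability that a sample is an inlier with label in $L$, and let $n_B(L)$ count such samples in $B$. We call $B$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For every $L\subseteq[k]$, $\ \frac12|B|w(L)-2\eps n\le n_B(L)\le2|B|w(L)+2\eps n$.
\item[(T2)] There is a set $S\subseteq B$ of inliers with $|B\setminus S|=O(\eps n)$, $\norm{\Z_S}^2\le\nu$ and $\norm{\Z_S}_F^2\le8\eps n\nu$. Moreover, for $i\in S$ the projection of $z_i$ onto the span of the means has norm at most $\ell$.
\end{enumerate}
The set $B$ is typical with probability $1-O(e^{-\eps n/4})$. Indeed, (T1) follows from Fact~\ref{f:chernoff} and a union bound over $2^k\le e^{\eps n}$ sets. The projection in (T2) has expected squared norm at most $k$, so it exceeds $\ell$ with probability at most $\eps$. Then (T2) follows from Fact~\ref{f:chernoff} and Lemma~\ref{lem:trim}.

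\begin{algorithm}[ht]
\caption{$\Compress(\X_B)$}
\begin{algorithmic}[1]
\STATE Run $\Localize(\X_B,\omega)$ with $\omega=\frac N\eps\sqrt{\nu/n}$, and let $\R$ be the residual matrix
\STATE $\kappa\gets4N^2/\eps^2$, and $f\gets$ a polynomial with $\frac12\le f(t)\sqrt{1+t}\le1$ on $[0,\kappa]$
\STATE $\PI\gets\nu^{-1/2}f(\R\R^\top/\nu)\R$ (implicitly)
\RETURN the map $\psi(x):=(\PI x,\ C\ell\cdot\iota(x))$, where $\iota$ assigns distinct integers to distinct cells
\end{algorithmic}
\end{algorithm}

Fact~\ref{f:poly}, applied to $\frac34(1+t)^{-1/2}$, gives such an $f$ of degree $O(\kappa\log\kappa)$. We only need to number the cells that contain data. So a product with the matrix of images $\psi(x_i)$, $i\in A$, has cost $\poly(\log(nd)/\eps)$.

\begin{proposition}\label{prop:compress}
Fix a typical $B$. With probability at least $0.9$ over the coins of $\Compress$, the map $\psi$ is \emph{good} in the following sense. With probability $1-O(e^{-\eps n/4})$ over the samples in $A$, all but $O(\eps n)$ of the points $\psi(x_i)$, $i\in A$, form a set that is $(k,O(n))$-clustered and $\frac C8\ell$-separated under the true labels.
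\end{proposition}
\begin{proof}
Let $S'$ be the set of points of $S$ in the same cell as their means. By Lemma~\ref{lem:loc}, $\E|S\setminus S'|\le\eps n$, and a fresh inlier is separated from its mean with probability at most $N/\omega\le\eps$. By Markov's inequality and Lemma~\ref{lem:loc}, the following all hold with probability at least $0.9$ over the cuts: $\norm\R^2\le\kappa\nu$; $|B\setminus S'|=O(\eps n)$; and a fresh inlier is separated from its mean with conditional probability $O(\eps)$. Fix such cuts. Then
\[
\tfrac14\HH\preceq\PI^\top\PI\preceq\HH\preceq\I,\qquad\text{where }\HH:=\R^\top(\R\R^\top+\nu\I)^{-1}\R.
\]

\emph{The effective dimension is small.} Let $\Z'$ be $\Z_{S'}$, padded with zero rows on $B\setminus S'$. As in Proposition~\ref{prop:embed}, $\R-\Z'$ has rank at most $k':=k+|B\setminus S'|$. By the Eckart--Young theorem, the squared singular values $t_1\ge t_2\ge\cdots$ of $\R$ satisfy $\sum_{j>k'}t_j\le\norm{\Z'}_F^2$. Hence
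\begin{equation}\label{eq:effdim}
\Tr\HH=\sum_j\frac{t_j}{t_j+\nu}\le k'+8\eps n=O(\eps n).
\end{equation}

\emph{Most means stay separated.} Let $T_a$ be the set of points of $S'$ with label $a$. Call $a$ \emph{seen} if $|T_a|\ge\eps n/k=n/\ell^2$. At most $\eps n+|B\setminus S'|$ points of $B$ have unseen labels. By (T1), the unseen labels have total probability $O(\eps)$.

Let $a\ne b$ be seen. If $\mu_a$ and $\mu_b$ are in different cells, the last coordinate of $\psi$ separates them by at least $C\ell$. Otherwise, let $v:=\mu_a-\mu_b$ and $u:=\mathbf 1_{T_a}/|T_a|-\mathbf 1_{T_b}/|T_b|$, so that $\norm u^2\le2\ell^2/n$. The cell mean cancels, and so $\R^\top u=v+e$ with $e:=\bar z_{T_a}-\bar z_{T_b}$. By (T2),
\[
\norm e^2\le\nu\norm u^2,\qquad|\ip ev|\le2\ell\norm v\le\tfrac12\norm v^2.
\]
The Cauchy--Schwarz inequality and \eqref{eq:sep} now give
\[
v^\top\HH v\ \ge\ \frac{\ip u{\R v}^2}{\norm{\R^\top u}^2+\nu\norm u^2}\ \ge\ \frac{\norm v^4}{8\norm v^2+24\ell^2\nu/n}\ \ge\ \min\Big\{\frac{C^2}{16},\frac{C^4}{432}\Big\}\ell^2=\frac{C^2\ell^2}{16}.
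\]
Therefore $\norm{\PI v}\ge C\ell/8$.

\emph{Fresh samples are clustered.} The samples in $A$ are independent of $\PI$ and of the cuts. The vectors $\PI z_i$, $i\in A$, have second moment at most $\I$, and expected squared norm $O(\eps n)$ by \eqref{eq:effdim}. By Lemma~\ref{lem:trim}, after removing $O(\eps n)$ of them, their matrix has squared operator norm $O(n)$. Also remove the outliers, the points with unseen labels, and the points separated from their means. By Fact~\ref{f:chernoff}, there are $O(\eps n)$ of these. Each remaining point has $\psi(x_i)-\psi(\mu_{a(i)})=(\PI z_i,0)$, which proves the claim with centers $\psi(\mu_a)$.
\end{proof}

\subsection{Full clustering algorithm}\label{ssec:full}

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1]$ there is a constant $C$ such that the following holds for all $\eps,\delta\in(0,1)$. Given $k,\sigma,\eps,\delta$ and $n\ge C(k+\log\frac1\delta)/\eps$ samples from an $\eps$-contaminated $(k,\sigma,C\Delta^\star)$-mixture, we can compute a partition with at most $k$ classes which, with probability at least $1-\delta$, is within distance $O(\eps n)$ of the true partition.

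The algorithm uses $\poly(\log(nd/\delta)/\eps)$ products with $\X$, and runs in time
\[
\big(\size(\X)+k^{1+\gamma}\big)\cdot\poly\big(\log(nd/\delta)/\eps\big).
\]
If $d\le\eps n$, the guarantee holds even when an adversary inspects the sample and replaces $\eps n$ points.
\end{theorem}
\begin{proof}
In each of three cases we describe a run that makes $O(\eps n)$ errors in expectation, provided the sample satisfies a certain event. By Markov's inequality, it makes $O(\eps n)$ errors with probability $0.9$. We perform $J=O(\log\frac2\delta)$ independent runs and apply Lemma~\ref{lem:select}. Each event for the sample fails with probability $O(e^{-\eps n/4})$. We use $O(J)$ such events, so their total failure probability is at most $\delta/2$ for large $C$.

\emph{Case $d\le k$.} By Markov's inequality and Fact~\ref{f:chernoff}, all but $O(\eps n)$ samples are inliers within $\sqrt{d/\eps}$ of their means. Since $\Delta^\star\ge\sqrt{d/\eps}$, they form cores as in Lemma~\ref{lem:round}. A run applies $\Round$ to the original points, with one cell and $\rho=2\sqrt{d/\eps}$.

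\emph{Case $k<d\le\eps n$.} By Lemma~\ref{lem:trim} and Fact~\ref{f:chernoff}, all but $O(\eps n)$ samples form a $(k,9n)$-clustered set. A run applies Theorem~\ref{thm:det} to $\X/3$, with a constant multiple of $\eps$. In this case and the previous one, replacing $\eps n$ points only removes them from the good set. This proves the last claim of the theorem.

\emph{Case $d>\eps n$.} Split $[n]$ into nearly equal parts $B_1,B_2,B_3$, and assume all three are typical. A run applies $\Compress$ to $B=B_1$, and then applies $\Cluster$ to the images of $A=B_2\cup B_3$, rescaling the points and $\eps$ by absolute constants. We include among our events that, for each good map produced, $A$ satisfies the conclusion of Proposition~\ref{prop:compress}. For large $C$, Theorem~\ref{thm:det} applies to these runs. A run can then fail only through its own coins, which has probability at most $0.2$. Lemma~\ref{lem:select} thus gives a partition $\pi_1$ of $B_2\cup B_3$ with $O(\eps n)$ errors. In the same way, $B=B_2$ gives a partition $\pi_2$ of $B_1\cup B_3$.

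We merge the two on their overlap, as in \cite{DKKLT22}. Each class of $\pi_2$ sends its points of $B_1$ to the class of $\pi_1$ that contains the most of its points of $B_3$. To analyze this, let $G_1$ and $G_2$ be sets of inliers on which $\pi_1$ and $\pi_2$ agree with the truth, each missing $O(\eps n)$ points of its domain. Let $G:=G_1\cap G_2\subseteq B_3$. For a label $a$ occurring in $G$, let $F_a$ be the class of $\pi_2$ that contains its points of $G_2$. These classes are distinct. Call $a$ \emph{matched} if $F_a\cap G$ is a strict majority of $F_a\cap B_3$, and let $L$ be the set of all other labels. The points of $G_2\cap B_1$ with matched labels are sent to the correct classes. For $a\in L$ occurring in $G$, we have $|F_a\cap G|\le|F_a\cap(B_3\setminus G)|$. Hence $n_{B_3}(L)\le2|B_3\setminus G|=O(\eps n)$, and (T1) gives $n_{B_1}(L)=O(\eps n)$. So the merged partition has $O(\eps n)$ errors.

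Finally, in all cases some $k$ classes cover all but $O(\eps n)$ points. We keep the $k$ largest classes and move the other points into one of them, which adds $O(\eps n)$ errors. The runtime follows by composing the stated costs.
\end{proof}

\begin{remark}\label{rem:corner}
Suppose the separation is at least $C\max\{\Delta^\star,\sigma\sqrt{k/\eps}\}$, and take $\gamma=\frac12$. Then the runtime can be made $nd\cdot\poly(\log(nd/\delta)/\eps)$ for all $k$. This is immediate unless $k^{3/2}>nd$, in which case $d<\sqrt k$ and $n<k^2$. We are then in the first case of the proof, with a spare factor $\sqrt{k/d}\ge n^{1/8}$ in the separation. So we may take $t=96$ in Lemma~\ref{lem:nbr}, which gives $K=48n^{1/8}$ and $O(1)$ buckets per neighborhood.
\end{remark}

\subsection{Optimality of the separation}\label{ssec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all $k\ge3$, $d\ge1$, $\eps\in(0,1]$ and $n\ge32k/\eps$. For every algorithm there is a $(k,\sigma,c\Delta^\star)$-mixture, with no outliers, on which the expected distance of its output from the true partition is at least $\eps n/64$.
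\end{theorem}
\begin{proof}
\emph{Construction.} Set
\[
h:=\min\big\{\lfloor\tfrac{k-1}2\rfloor,d\big\},\quad d_0:=\lfloor d/h\rfloor,\quad n_0:=\eps n/h,\quad\eta^2:=\tfrac18\max\Big\{\frac1{d_0},\frac1{\sqrt{d_0n_0}}\Big\}\le1.
\]
Choose $h$ disjoint blocks of $d_0$ coordinates. Let $u_j$ be supported on block $j$, with independent uniform entries $\pm\eta$. For $j\in[h]$ and $\xi=\pm1$, component $(j,\xi)$ has weight $\frac\eps{2h}$ and is the law of
\[
c_j+\sqrt{h/\eps}\,(\xi u_j+g),
\]
where $g$ is a standard Gaussian on block $j$. One more component, of weight $1-\eps$, is a point mass at $0$. The fixed vectors $c_j$ are far from each other and from $0$. The pooled covariance is at most $\I$. The squared separation is $4hd_0\eta^2/\eps=\frac h{2\eps}\max\{1,\sqrt{d_0/n_0}\}=\Omega((\Delta^\star)^2)$.

\emph{One label is hard to predict.} Suppose a predictor sees all points and all labels except that of point $i$. We claim that it errs on $i$ with probability at least $\eps/16$. With probability $\eps$, point $i$ has a label of the form $(j,\xi)$. Condition on this, reveal $j$, and let $m$ be the number of other points with labels $(j,\pm1)$. Then $\E m\le n_0$.

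Only these points and point $i$ carry information about $\xi$. Undo the shift and scaling, and consider one coordinate of block $j$. Let $x$ be its value at point $i$, and let $y$ be the sum of its values at the other $m$ points, each multiplied by the sign in its label. Given $\xi$, the density of these values relative to the standard Gaussian is proportional to
\[
\cosh(\eta y+\xi\eta x)=\cosh(\eta x)\cosh(\eta y)\,(1+\xi T),\qquad T:=\tanh(\eta x)\tanh(\eta y).
\]
Let $\E_0$ denote expectation when $x$ and $y$ are drawn independently from their marginals. We have $\E x^2=1+\eta^2$ and $\E y^2=m+m^2\eta^2$, so $\E_0T^2\le4\eta^2\min\{1,m\eta^2\}$. The Hellinger affinity between the two cases $\xi=\pm1$ is $\E_0\sqrt{1-T^2}\ge1-\E_0T^2$. Given $\xi$ and the other labels, the coordinates are independent. So the total affinity $H$ satisfies
\[
\E H\ge1-4d_0\eta^2\min\{1,n_0\eta^2\}\ge\tfrac12,
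\]
where we used concavity in $m$. Any test errs with probability at least $H^2/4$ by Le Cam's inequality, and $\E H^2/4\ge1/16$. This proves the claim.

\emph{From clustering to prediction.} Order each class of the output cyclically. Predict for $i$ the true label of its successor, guessing arbitrarily if $i$ is alone in its class. Suppose the output agrees with the truth on a set $G$ of size $n-b$. A prediction can be wrong only if $i\notin G$, or its successor is not in $G$, or $i\in G$ is alone in its class. There are at most $2b+k$ such points. Hence $2\E b+k\ge\eps n/16$, and $\E b\ge\eps n/64$ for some choice of the $u_j$.
\end{proof}

\section{List-decodable mean estimation at every sample size}\label{sec:list}

In this section the input is a multiset of $n$ points. An integer number $m=\alpha n$ of them are i.i.d.\ with mean $\mu$ and covariance at most $\I$, and the others may depend on these arbitrarily. Let
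\[
\rho^\star:=\min\Big\{\sqrt d,\ \sqrt{\tfrac1\alpha+\tfrac d{\alpha^2n}}\Big\}.
\]

\subsection{Upper bound}

\begin{theorem}\label{thm:list}
In time $\tO(\size(\X)+\alpha^{-1-\gamma})$ we can output at most $8/\alpha$ vectors, in sparse form, one of which is within $O(\rho^\star)$ of $\mu$ with probability $1-O(1/n)-e^{-\Omega(\alpha n)}$.
\end{theorem}
\begin{proof}
We use a variant of $\Round$ with a size threshold: a pivot takes its untaken neighbors only if their number reaches the threshold. Suppose a set of mutual neighbors reaches the threshold and contains a pivot. Then some class meets this set, since otherwise that pivot would have taken it.

\emph{Finding a core.} By Lemma~\ref{lem:trim} with $\eps=\frac1{16}$, with probability $1-e^{-\Omega(m)}$ a set $S$ of at least $m/2$ inliers is $(1,\nu)$-clustered around $\mu$, where $\nu:=16d+8m$. Suppose first that $\rho^\star<\sqrt d$, so that $\nu/(\alpha m)=O((\rho^\star)^2)$. For a large constant $C$, run $\Embed$ with
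\[
\omega=CN\sqrt{\nu/m},\qquad\theta=C\nu/\alpha,\qquad r=C/\alpha.
\]
Here $\kappa=O(N^2)$. By \eqref{eq:loss}, with probability $0.99$ the set $S'\cap U$ misses at most $m/8$ points of $S$. Also $\sum_{i\in S}\norm{\PP z_i}^2\le5r\nu$, so at most $m/8$ points of $S$ have $\norm{\PP z_i}>\rho$, for a known $\rho=O(\rho^\star)$. This leaves a core $T\subseteq U$ of at least $m/4$ points, in one cell, with $\norm{\PP z_i}\le\rho$. By \eqref{eq:mean}, $\norm{\bar x_T-\mu}=O(\rho^\star)$.

If instead $\rho^\star=\sqrt d$, use one cell, $U=[n]$, $\PP=\I$ and $\rho=2\sqrt d$. By Markov's inequality and Fact~\ref{f:chernoff}, with probability $1-e^{-\Omega(m)}$ the inliers within $\rho$ of $\mu$ form a core with the same properties.

\emph{One run.} Apply the variant of $\Round$ to the points $\PP x_i$, $i\in U$, with radius $2\rho$, threshold $m/4$ and $O(1/\alpha)$ random pivots. Output the mean of the original points in each class. There are at most $4/\alpha$ classes. They are disjoint, so their means take total time and space $\tO(\size(\X))$. With probability $0.99$ some pivot lies in $T$, and then some class $T'$ meets $T$. In that case $\norm{\PP(\bar x_{T'}-\bar x_T)}\le(4K+2)\rho$. The component under $\I-\PP$ is $O(\rho^\star)$ by \eqref{eq:off}, or zero if $\PP=\I$. So a run outputs a vector within $O(\rho^\star)$ of $\mu$ with probability at least $0.9$.

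\emph{Cleaning up the list.} Pool the outputs of $J=O(\log n)$ runs. With probability $1-1/n$, at least $J/2$ of these at most $4J/\alpha$ vectors are within $O(\rho^\star)$ of $\mu$. Apply the variant once more to the pooled vectors, with radius $O(\rho^\star)$, threshold $J/2$, and every vector as a pivot. Output one vector from each of the at most $8/\alpha$ classes. One of them is within $O(\rho^\star)$ of $\mu$. The time for all pivots is bounded by \eqref{eq:pivots}.
\end{proof}

\subsection{Lower bound}

The term $\alpha^{-1/2}$ was shown to be necessary in \cite{DKS18}, and we include a short proof for completeness. The main point below is the term that depends on $n$, which is necessary even for $\Nor(\mu,\I)$.

\begin{theorem}\label{thm:listlower}
For every integer $L\ge1$ there is $c>0$ such that the following holds when $\alpha\le\frac12$ and $d\ge8L/\alpha$. Every algorithm that outputs at most $L/\alpha$ vectors has, for some inlier distribution and adversary, error at least $c\rho^\star$ with probability at least $\frac12$.
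\end{theorem}
\begin{proof}
Let $q:=\lfloor1/\alpha\rfloor$ and $h:=8L$, so that the list has size at most $hq/4$. We give two random datasets. Each has $hq$ valid explanations, indexed by $g=(u,y_0)\in[h]\times\mathbb Z_q$.

\emph{The term $\sqrt{d\min\{1,1/(\alpha^2n)\}}$.} Let $s:=\max\{1,\lfloor q/h\rfloor\}$ and $\eta:=1/(h\lceil m/s\rceil)$. Then $\eta=\Omega(\min\{1,1/(\alpha^2n)\})$, with a constant depending on $L$. Index $mq\le n$ points by $(j,y)\in[m]\times\mathbb Z_q$, and set any further points to $0$. Let $b(j)\in\{0,\dots,s-1\}$ be the residue of $j$ modulo $s$. A \emph{block} consists of the points with a given value of $(b(j),y)$. Define \emph{groups} of size $m$ by
\[
S_{(u,y_0)}:=\{(j,\ y_0+u\,b(j)):j\in[m]\}.
\]
Each point lies in exactly $h$ groups, and these depend only on its block. Points in different blocks share at most one group. This is clear if they have the same $b(j)$. Otherwise $s\ge2$, and it follows from $0<|(u-u')(b(j)-b(j'))|<hs\le q$ for $u\ne u'$.

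Draw independent $\mu_g\sim\Nor(0,\eta\I)$, and set $x_i:=\sum_{g:\,i\in S_g}\mu_g+w_i$. Here, independently for each block and each coordinate, the values of $w$ are centered Gaussian with covariance $\I-(h-1)\eta\mathbf 1\mathbf 1^\top$. This matrix is positive semidefinite because a block has at most $\lceil m/s\rceil$ points. Fix $g$. The vectors $x_i-\mu_g$, $i\in S_g$, are jointly Gaussian and independent of $\mu_g$. Within a block, the other $h-1$ groups exactly cancel the negative term in the covariance of $w$. Different blocks of $S_g$ share no other group. So these vectors are i.i.d.\ $\Nor(0,\I)$. Conditioned on $\mu_g$, the dataset is therefore a valid input with mean $\mu_g$.

Let $\rho:=\sqrt{\eta d}/(12h)$. The bound $\Pr[\chi_d^2\le td]\le(et)^{d/2}$ shows that two given means are within $2\rho$ with probability at most $(4h)^{-d}$. So a given mean has another within $2\rho$ with probability at most $hd(4h)^{-d}\le\frac14$. Each list element is within $\rho$ of at most one of the remaining means. For uniformly random $g$, the algorithm thus has error at most $\rho$ with probability at most $\frac14+\frac14$.

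\emph{The term $\alpha^{-1/2}$.} Take orthonormal vectors $e_{u,y}$, which exist since $d\ge hq$. Draw $n$ independent points $\sqrt q\sum_ue_{u,y_u}$, where the $y_u\in\mathbb Z_q$ are independent and uniform. Let $\dist_g$ be the law of a point conditioned on $y_u=y_0$. These laws have covariance at most $\I$, and their means are at pairwise distance at least $\sqrt q$. The number of points with $y_u=y_0$ is binomial with mean at least $m$, so it is at least $m$ with probability at least $\frac12$. Conditioned on this event, the dataset is a valid input for $\dist_g$. The list is within $\sqrt q/3$ of at most a quarter of the means. So for some $g$ the conditional success probability is at most $\frac12$.

The larger of the two bounds is $\Omega(\rho^\star)$.
\end{proof}

\end{document}
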